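\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{problem}{Problem}

\def\W{\mathcal{W}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\tour}{tour}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\lp}{loop}
\def\OPT{\mathrm{OPT}}
\def\dfn#1{\emph{\textbf{#1}}}

\title{Peeling a Gallery with Many Watchmen:\\ A Constant-Factor Approximation for $k$-Watchman Routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-watchman route problem asks for $k$ closed routes in a simple polygon $P$, one through each of $k$ given starting points, that together see all of $P$. Constant-factor approximations are known for two watchmen, and for watchmen who share a starting point. For arbitrarily many distinct starting points, no approximation guarantee was known.

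We show that the length of the longest route can be approximated within an absolute constant, in time polynomial in $k$ and the size of $P$. We also show that no factor below $2$ is possible unless $\mathrm{P}=\mathrm{NP}$. For the total length of the routes we obtain an $O(\log(nk))$-approximation, where $n$ is the number of vertices. Our method adapts the \emph{rotten potato peeling} approach to convex cover, due to Filtser, Maimon and Yomtovyan, from convex pieces to routes.
\end{abstract}

\section{Introduction}

The \textit{$k$-Watchman Route} problem is the cooperative version of a classical visibility problem. We are given a simple polygon $P$ with $n$ vertices and starting points $s_1,\dots,s_k\in P$. The task is to find closed routes in $P$, the $i$th passing through $s_i$, such that every point of $P$ is seen from some route. The \emph{min-max} version minimizes the length of the longest route, which is the time the team needs to inspect $P$. The \emph{min-sum} version minimizes the total length.

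For one watchman the problem is solvable in polynomial time~\cite{CN91,DELM03}. Carlsson, Nilsson and Ntafos~\cite{CNN93} studied several watchmen who may choose where to start. In that setting, routes of length zero suffice exactly when $k$ stationary guards do. Deciding this is NP-hard~\cite{LL86}, so no finite approximation ratio is possible unless $\mathrm{P}=\mathrm{NP}$.

Prescribing the starting points removes this obstacle, yet only special cases have been approximated. For two watchmen, Nilsson and Packer~\cite{NP24} obtained a min-max ratio of about $6.922$. Br\"otzner, Nilsson and Schmidt improved it to $2+\pi/2$ (see the account in~\cite{BFNRS26}). Mitchell and Nguyen~\cite{MN24} gave approximation algorithms for watchmen with a common starting point on the boundary. To our knowledge, no guarantee has been published for three or more distinct starting points. The difficulty lies in deciding who sees what. A point may be visible from the vicinity of many starting points that are far apart, so the problem resembles set cover with a separate budget for each watchman.

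Our approach comes from the work of Filtser, Maimon and Yomtovyan~\cite{FMY26} on minimum convex cover, which builds on Eidenbenz and Widmayer~\cite{EW03}. They replace each piece of an optimal cover by a constant number of \emph{restricted} pieces, each anchored at a vertex. This leaves a set cover instance on the faces of an arrangement. They then ``peel'' the polygon greedily. Faces that are already covered are \emph{rotten}: they are worth nothing, but later pieces may still use them. The best next piece is found by optimizing over a weighted directed acyclic graph (DAG) attached to the anchor.

We carry this plan over to routes, with the starting points as anchors. It gives a logarithmic ratio for min-sum. For min-max we avoid the logarithm by a new observation: one fixed round of peeling, in which each watchman walks a short way toward a common root, removes all competition between distant watchmen.

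Several other ideas are borrowed. Theorem~\ref{thm:target} is a rectilinear relative of the angle hull bound of Hoffmann, Icking, Klein and Kriegel~\cite{HIKK01}. Describing a polygon by two trees is familiar from rectilinear location problems~\cite{CD94}. We also use sparse covers~\cite{AP90}, tour splitting~\cite{FHK78} and, for the lower bound, a box with spikes as in~\cite{BHN01}. Maximizing what a single route of bounded length sees was studied by Huynh, Mitchell, Nguyen and Polishchuk~\cite{HMNP24}.

\paragraph{Our contribution.}
We give a polynomial-time constant-factor approximation for the min-max problem, with $k$ part of the input (Theorem~\ref{thm:max}). We also prove that any ratio below $2$ is NP-hard (Theorem~\ref{thm:hard}). This determines the approximability of the problem up to the value of the constant. Our constant is large, and we have not optimized it.

For min-sum we obtain ratio $O(\log(nk))$ (Theorem~\ref{thm:sum}). The same peeling procedure approximates the number of watchmen needed when their routes have bounded length and free starting points, in pseudo-polynomial time (Theorem~\ref{thm:free}).

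\section{Outline of the algorithm}\label{sec:outline}

The polygon $P$ is closed, all input coordinates are rational, and running times count bit operations. A \dfn{route from $s$} is a closed polygonal curve in $P$ through $s$. It \dfn{sees} $p$ if it meets the visibility polygon $\Vis(p)=\{q:\overline{pq}\subseteq P\}$.

For a linear function $f$ and a curve $R$, let $\var_f(R)$ be the total variation of $f$ along $R$. Until Section~\ref{sec:hard} we use the $\ell_1$ length $|R|=\var_x(R)+\var_y(R)$. It is within a factor $\sqrt2$ of the Euclidean length, and it keeps all numbers rational. Let $\OPT$ be the infimum of the objective in this measure.

\paragraph{Guessing the scale.}
If the starting points already see $P$, then $\OPT=0$. Otherwise we compute a rational point $p$ that none of them sees. Their distance to $\Vis(p)$ is a positive lower bound on $\OPT$ of polynomial bit length. A route from $s_1$ that goes around $\partial P$ gives an upper bound. So among polynomially many powers of two there is an $L$ with $\OPT<L\le2\,\OPT$. We run the algorithm for each of them and keep the best feasible output. In the analysis we may assume that a solution of value at most $L$ exists.

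\paragraph{Restricted routes.}
In Section~\ref{sec:restricted} we construct an arrangement and choose one \emph{witness} in each face. Routes that see the witnesses can be enlarged to routes that see $P$. We then give each pair of a starting point $s$ and a witness $p$ a fixed \emph{target} in $\Vis(p)$. Seeing witnesses by enclosing their targets loses only a constant factor.

\paragraph{Peeling.}
A witness is \dfn{rotten} once a chosen route sees it, and \dfn{fresh} until then. In Section~\ref{sec:max} we peel with one short route per watchman. Each witness that stays fresh can then be reached only by watchmen who start close together, and such watchmen can share one tour. In Section~\ref{sec:sum} we peel greedily instead, and find each step as a heaviest closed set in a DAG.

\section{Restricted routes}\label{sec:restricted}

We use three standard facts about simple polygons~\cite{GHLST87,Tou89}.
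\begin{itemize}
\item The Euclidean shortest path $\gamma(u,v)$ in $P$, called the geodesic, is unique. Hence it meets every segment contained in $P$ in a connected set.
\item Each component of $P\setminus\Vis(p)$, called a \dfn{pocket}, is cut off from the rest of $P$ by one segment of $\Vis(p)$, its \dfn{window}. Every path that leaves a pocket meets its window.
\item For a finite nonempty $X\subseteq P$, let $\hull(X)$ be the smallest superset of $X$ that is closed under geodesics. It is a weakly simple polygon. Its boundary is traced by a closed curve $\tour(X)$ made of geodesics between points of $X$.
\end{itemize}
These objects are computable in polynomial time, as is the closed polygonal region seen from a segment.

\subsection{Walls and spans}

Let $f$ be a nonzero linear function. An \dfn{$f$-wall} is a connected component of $P\cap\{f=a\}$ for some $a$. Contracting every $f$-wall to a point gives a tree $T_f$, because $P$ is simple. The length of an edge of $T_f$ is the change of $f$ along it. Every leaf is a wall that contains a vertex of $P$, so there are at most $n$ leaves. Write $\pi_f:P\to T_f$ for the projection, and $d_f(u,v)$ for the tree distance between $\pi_f(u)$ and $\pi_f(v)$.

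A curve $R$ projects to a walk of length $\var_f(R)$. A geodesic meets each wall in a connected set, so it projects onto a tree path without backtracking. Therefore
\[
d(u,v):=d_x(u,v)+d_y(u,v)=|\gamma(u,v)|
\]
is the $\ell_1$ shortest-path distance in $P$. From now on, distances refer to $d$. It also follows that the preimage of any subtree of $T_f$ is closed under geodesics.

Let $W_f(X)$ be the length of the smallest subtree containing $\pi_f(X)$. A closed walk traverses each edge of its subtree at least twice, so every route satisfies
\begin{equation}\label{eq:half}
W_f(R)\le \tfrac12\var_f(R).
\end{equation}

\begin{observation}\label{obs:hull}
Let $X\subseteq P$ be finite and nonempty.
\begin{enumerate}
\item[(a)] $\var_f(\tour(X))=2W_f(X)$ for every $f$.
\item[(b)] Every point seen from $\hull(X)$ is seen from $\tour(X)$.
\item[(c)] If $X$ lies within distance $D$ of a point $b$, then $\hull(X)$ lies within distance $2D$ of $b$.
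\end{enumerate}
\end{observation}
\begin{proof}
(a) The hull projects onto the subtree spanned by $X$, and it meets each wall over that subtree in a possibly degenerate segment. So the tour crosses all but finitely many of these walls exactly twice, and meets no other wall.

(b) Prolong a sight line from $p$ to a point of the hull until it reaches $\partial P$. The resulting segment lies in $\Vis(p)$. It contains a point of the hull and a point outside the interior of the hull, so it meets the tour.

(c) The sets $\{d_x(b,\cdot)\le D\}$ and $\{d_y(b,\cdot)\le D\}$ contain $X$ and are closed under geodesics.
\end{proof}

The \dfn{span} of $X$ from $s$ is
\[
\spn_s(X)=W_x(X\cup\{s\})+W_y(X\cup\{s\}).
\]
It is monotone and subadditive in $X$, and $\spn_s(\{u\})=d(s,u)$. Let $\lp_s(X)$ be the route that walks from $s$ to a point of $X\cup\{s\}$ on $\tour(X\cup\{s\})$, follows that tour, and returns. By Observation~\ref{obs:hull}(a),
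\begin{equation}\label{eq:loop}
|\lp_s(X)|\le 4\spn_s(X).
\end{equation}

\subsection{A discretization of the polygon}

\begin{lemma}\label{lem:witness}
Let $S\subseteq P$ be finite and let $\Lambda\ge\delta>0$. In time polynomial in the input size and $\Lambda/\delta$, we can compute a set $\W\subseteq P$ of size polynomial in $n$, $|S|$ and $\Lambda/\delta$ with the following property.

Consider any routes that together see $\W$, each starting at a point of $S$ and staying within distance $\Lambda$ of it. In polynomial time we can replace each of them, $R$, by a route from the same point of length at most $2|R|+8n\delta$, so that the new routes together see $P$.
\end{lemma}
\begin{proof}
Triangulate $P$, and intersect the triangles with the squares of a grid of side $\delta$. This gives convex cells. For $s\in S$, let $C_s$ consist of $s$ and the vertices of the cells that meet $s+[-\Lambda,\Lambda]^2$. For every $s$ and all $u,v\in C_s$, compute the region seen from $\gamma(u,v)$. Form the arrangement of the lines supporting the edges of these regions and of $P$. Let $\W$ contain one point from each open two-dimensional face inside $P$.

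Given a route $R$ from $s$, let $X\subseteq C_s$ be the set of vertices of the cells that $R$ meets. Replace $R$ by $R'=\lp_s(X)$. Since $R\subseteq\hull(X)$, Observation~\ref{obs:hull}(b) shows that $R'$ sees everything $R$ sees.

The route $R'$ consists of geodesics between points of $C_s$. So if it sees a witness, it sees the whole face of that witness. The new routes therefore see every open face. The set they see is closed, so it is all of $P$.

For $f\in\{x,y\}$, the set $\pi_f(X)$ lies within tree distance $\delta$ of the subtree $\pi_f(R)$. The rest of $T_f$ is covered by at most $n$ paths from this subtree to leaves, and each path contributes at most $\delta$ to that neighborhood. By~\eqref{eq:half}, $\spn_s(X)\le|R|/2+2n\delta$. Now apply~\eqref{eq:loop}.
\end{proof}

\subsection{Targets}

Call a segment \dfn{flat} if its slope lies in $[-1,1]$, and \dfn{steep} otherwise. For $s,p\in P$ we define the \dfn{target} $t_s(p)\in\Vis(p)$ as follows. If $s$ sees $p$, then $t_s(p)=s$. Otherwise let $c$ be the window of the pocket containing $s$. If $c$ is flat, $t_s(p)$ is the point of $c$ that minimizes $d_x(s,\cdot)$. This point is unique, because $c$ projects injectively onto a path of $T_x$. If $c$ is steep, we use $d_y$ instead.

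For a finite set $F$, the route $\lp_s(t_s(F))$ sees $F$, by Observation~\ref{obs:hull}(b). Such routes play the role of the restricted polygons of~\cite{FMY26}. The next theorem shows that they suffice. Its proof splits the targets of an arbitrary route into four classes, each of small span.

\begin{theorem}\label{thm:target}
If a route $R$ from $s$ sees the finite set $F$, then $\spn_s(t_s(F))\le6|R|$.
\end{theorem}
\begin{proof}
Targets equal to $s$ contribute nothing. Consider $p\in F$ whose window $c$ is flat, and put $t=t_s(p)$. The route $R$ meets $c$ at some point $q$. We claim that
\begin{equation}\label{eq:safe}
\pi_x(t)\in\pi_x(R),\qquad\text{and}\qquad \pi_g(t)\in\pi_g(R)\ \text{ for some } g\in\{2x+y,\ 2x-y\}.
\end{equation}
The point $\pi_x(t)$ is the point of the path $\pi_x(c)$ nearest to $\pi_x(s)$. It therefore lies on the tree path from $\pi_x(s)$ to $\pi_x(q)$, which proves the first part. The second part is immediate if $q=t$.

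Otherwise, after reflecting the axes, assume that $q$ is to the right of $t$ and that the pocket borders $c$ from below. Take $g=2x+y$, whose walls have slope $-2$. Suppose that $\pi_g(t)$ is not on the tree path from $\pi_g(s)$ to $\pi_g(q)$. Then the paths from $\pi_g(t)$ to these two points share an initial piece of positive length. So some $g$-wall $w$ meets $\gamma(s,t)$ at a point $u$, and meets $c$ at a point $v$ strictly between $t$ and $q$.

The geodesic $\gamma(s,t)$ meets $c$ in a connected set containing $t$. Hence it lies in the union of $c$ and the pocket. The wall $w$ is steeper than $c$ and meets it only at $v$, so the part of $w$ above $v$ avoids this union. Thus $u$ is at or below $v$ on $w$, and $x(u)\ge x(v)>x(t)$. It follows that
\[
d_x(s,v)\le d_x(s,u)+x(u)-x(v)<d_x(s,u)+x(u)-x(t)\le d_x(s,u)+d_x(u,t)=d_x(s,t).
\]
This contradicts the choice of $t$, and proves~\eqref{eq:safe}.

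Split the targets on flat windows into two classes according to $g$. Let $Y$ be one class together with $s$. Along $\tour(Y)$ we have $\var_y\le\var_g+2\var_x$. So Observation~\ref{obs:hull}(a) gives $W_y(Y)\le W_g(Y)+2W_x(Y)$. By~\eqref{eq:safe} and~\eqref{eq:half},
\[
\spn_s(Y)\le3W_x(Y)+W_g(Y)\le\tfrac32\var_x(R)+\tfrac12\var_g(R)\le\tfrac52\var_x(R)+\tfrac12\var_y(R).
\]
Steep windows give two more classes, with $x$ and $y$ exchanged. The four bounds add up to $6|R|$.
\end{proof}

\section{Peeling for the longest route}\label{sec:max}

By Lemma~\ref{lem:witness}, it is enough to solve the following finite problem.

\begin{problem}\label{prb:max}
We are given a finite set $\W\subseteq P$ and a number $L>0$. Some unknown routes $R_i^*$ from $s_i$, each of length at most $L$, together see $\W$. Find routes from the same points, each of length $O(L)$, that together see $\W$.
\end{problem}

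Say that watchman $i$ is \dfn{near} a witness $p$ if $d(s_i,\Vis(p))\le L$. If $R^*_i$ sees $p$, then $i$ is near $p$.

\subsection{The first peel}

Put $r=s_1$, and root $T_x$ and $T_y$ at the projections of $r$. Each watchman, starting at $s$, first walks a \dfn{patrol} that covers the following three sets.
\begin{itemize}
\item The initial part of $\gamma(s,r)$ of length $7L$, or all of $\gamma(s,r)$ if it is shorter.
\item For $f=x$ and for $f=y$: the points within distance $7L$ of $s$ on the $f$-wall that is the ancestor of $\pi_f(s)$ at tree distance $2L$. This set is empty if there is no such ancestor.
\end{itemize}
The first set costs at most $14L$, there and back. Each of the other two lies in a segment whose endpoints are within $7L$ of $s$, so it costs at most $7L+14L+7L$. A patrol therefore has length at most $70L$. The witnesses seen by the patrols are now rotten.

\begin{lemma}\label{lem:local}
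If $p$ is still fresh, then the starting points of all watchmen near $p$ lie within distance $7L$ of a single point.
\end{lemma}
\begin{proof}
Let $s$ be the starting point of a watchman near $p$. As $p$ is fresh, $s$ lies in a pocket of $\Vis(p)$. The window $c$ of this pocket has a point $q$ with $d(s,q)\le L$. Assume that $c$ is flat; the steep case is symmetric. Then $d(z,z')\le2d_x(z,z')$ for all $z,z'\in c$. Write $h(z)=d_x(r,z)$ for the depth of $z$ in $T_x$.

We first show that
\begin{equation}\label{eq:depth}
h(z)>h(s)-2L\qquad\text{for every } z\in c.
\end{equation}
Suppose that $z$ violates this, and let $a$ be the ancestor of $\pi_x(s)$ at distance $2L$. Since $d_x(s,q)\le L$, the point $\pi_x(q)$ is a proper descendant of $a$, at distance at most $3L$ from it. The point $\pi_x(z)$ is not a proper descendant of $a$. So the segment $\overline{qz}$ meets the wall $a$, at a point $z'$ with $d_x(q,z')\le3L$. Then $d(s,z')\le L+6L$, so $z'$ is on the patrol of $s$. But $z'\in\Vis(p)$, a contradiction.

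Next, $r$ lies in the same pocket as $s$. Otherwise $\gamma(s,r)$ meets $c$ at a point $z$. By~\eqref{eq:depth}, $d_x(s,z)=h(s)-h(z)<2L$. Hence $d_x(q,z)<3L$ and $d(s,z)<7L$. So $z$ is on the patrol of $s$, again a contradiction.

Thus $c$ is the window of the pocket containing $r$, and it is the same for all watchmen near $p$. Let $m$ be the point of $c$ of least depth. Its projection is an ancestor of $\pi_x(q)$. By~\eqref{eq:depth},
\[
d_x(q,m)=h(q)-h(m)<(h(s)+L)-(h(s)-2L)=3L .
\]
Therefore $d(s,m)<7L$.
\end{proof}

\subsection{Sharing the remaining work}

Lemma~\ref{lem:local} localizes each fresh witness. However, one watchman may still have many different groups of neighbors, since arbitrarily many corridors can meet at his starting point. We therefore organize the watchmen into teams with bounded overlap.

\begin{lemma}\label{lem:teams}
For any $\rho>0$ we can compute in polynomial time a family of sets of watchmen, called \dfn{teams}, with these properties:
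\begin{enumerate}
\item[(a)] every watchman is in at most four teams;
\item[(b)] the starting points of a team have diameter at most $12\rho$;
\item[(c)] every nonempty set of watchmen whose starting points have diameter at most $\rho$ is contained in a team.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix one of the two rooted trees. For each integer $j\ge0$, take the watchmen whose starting points have depth in $[j\rho,(j+2)\rho)$. Group them by their ancestor at depth $\max\{j-1,0\}\rho$. Every watchman is in at most two groups, and each group has tree diameter at most $6\rho$.

Consider a set of tree diameter at most $\rho$ whose least depth is in $[j\rho,(j+1)\rho)$. All its depths lie in $[j\rho,(j+2)\rho)$. Its shallowest member and any other member have a common ancestor of depth at least $(j-1)\rho$. So the set lies in one group.

The teams are the nonempty intersections of a group of $T_x$ with a group of $T_y$. All three properties follow from $d=d_x+d_y$.
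\end{proof}

\begin{lemma}\label{lem:finite}
Problem~\ref{prb:max} can be solved in polynomial time, with routes of length at most $50000L$.
\end{lemma}
\begin{proof}
Walk the patrols, and form teams with $\rho=14L$. Each team has diameter at most $168L$. By Lemmas~\ref{lem:local} and~\ref{lem:teams}, each fresh witness can be assigned to a team that contains \emph{all} watchmen near it.

Fix a team $A$. Let $F$ be the set of its witnesses, and let $b$ be the starting point of one of its members. Every $p\in F$ is seen by some $R^*_i$. That watchman is near $p$, so $i\in A$.

For $i\in A$, extend $R_i^*$ to a route from $b$ by walking to $s_i$ and back. The extended route has length at most $337L$. The concatenation of these routes sees $F$, so Theorem~\ref{thm:target} gives
\[
\spn_b(t_b(F))\le6\cdot337L\,|A|=2022L\,|A|.
\]
Applying the same theorem to a single witness and a single extended route gives $d(b,t_b(p))\le2022L$ for each $p\in F$.

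The algorithm computes $\Gamma=\tour(t_b(F)\cup\{b\})$, which does not depend on the unknown routes. By Observation~\ref{obs:hull}, $\Gamma$ sees $F$, has length at most $4044L|A|$, and stays within distance $4044L$ of $b$. Cut $\Gamma$ into $|A|$ arcs of equal length, and give one arc to each member of $A$. Walking to the arc, along it, and back costs at most
\[
4044L+2(168+4044)L=12468L .
\]
A watchman serves at most four teams. With his patrol, he walks at most $70L+4\cdot12468L<50000L$.
\end{proof}

Apply Lemma~\ref{lem:witness} to the starting points with $\Lambda=50000L$ and $\delta=L/n$. Solve Problem~\ref{prb:max} for the resulting witnesses, and enlarge the routes. They now see $P$, and each has length at most $100008L$. With the guess of Section~\ref{sec:outline}, this proves our main result.

\begin{theorem}\label{thm:max}
The min-max $k$-watchman route problem in a simple polygon, with given starting points and with $k$ part of the input, has a deterministic polynomial-time approximation algorithm whose ratio is an absolute constant.
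\end{theorem}

\section{Peeling for greedy set cover}\label{sec:sum}

When the total length is minimized, we cannot afford a patrol for every watchman. We return to the greedy scheme of~\cite{FMY26}. One greedy step is the following analogue of rotten potato peeling. The charge $\varphi$ is needed only in Section~\ref{sec:free}.

\begin{problem}[Rotten Route Peeling]\label{prb:peel}
Given a point $s\in P$, a nonempty finite set $U$ of fresh witnesses and a charge $\varphi\ge0$, find a nonempty $F\subseteq U$ that minimizes
\[
\frac{\varphi+\spn_s(t_s(F))}{|F|}.
\]
\end{problem}

\subsection{The heaviest closed set in a DAG}

\begin{lemma}\label{lem:peel}
Problem~\ref{prb:peel} can be solved in polynomial time.
\end{lemma}
\begin{proof}
Root $T_x$ and $T_y$ at the projections of $s$, and subdivide them at the projections of the targets. For a parameter $\lambda\ge0$, build a DAG with the following nodes:
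\begin{itemize}
\item one node of weight $\lambda$ for each witness in $U$;
\item one node for each tree edge, whose weight is minus the length of the edge;
\item one extra node of weight $-\varphi$.
\end{itemize}
Each tree edge has an arc to the next edge toward the root, if there is one. Each witness has an arc to the extra node. In each tree, it also has an arc to the first edge on the path from its target to the root, if that path is nontrivial.

Call a set of nodes closed if no arc leaves it. Among the closed sets whose witnesses are exactly $F\ne\emptyset$, the largest weight is
\[
\lambda|F|-\varphi-\spn_s(t_s(F)).
\]
A heaviest closed set can be found by one minimum cut computation~\cite{Pic76}.

We now use Dinkelbach's iteration~\cite{Din67}. Start with $F_0=U$. Given $F_j$, let $\lambda_j$ be its ratio, and compute a heaviest closed set for $\lambda=\lambda_j$. If its weight is zero, then $F_j$ is optimal. Otherwise its witnesses form a set $F_{j+1}$ with $\lambda_{j+1}<\lambda_j$.

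At $\lambda_j$, the set $F_{j+1}$ has weight $(\lambda_j-\lambda_{j+1})|F_{j+1}|$. If $F_{j+2}$ exists, its weight at $\lambda_j$ exceeds $(\lambda_j-\lambda_{j+1})|F_{j+2}|$. Since $F_{j+1}$ is heaviest, $|F_{j+2}|<|F_{j+1}|$. So there are at most $|U|+1$ iterations.
\end{proof}

Recall that the greedy algorithm for weighted set cover repeatedly picks a set of least cost per fresh element. On a ground set $\W$, its cost is at most $1+\ln|\W|$ times the cost of any cover~\cite{Chv79}.

\begin{theorem}\label{thm:sum}
The min-sum $k$-watchman route problem in a simple polygon, with given starting points, has a deterministic polynomial-time $O(\log(nk))$-approximation algorithm.
\end{theorem}
\begin{proof}
Suppose that routes of total length at most $L$ see $P$. Apply Lemma~\ref{lem:witness} with $\Lambda=12L$ and $\delta=L/(nk)$. Then $|\W|$ is polynomial in $n$ and $k$.

Consider the set cover instance on $\W$ with the following sets. For each $i$, we may use any $F\subseteq\W$ whose targets $t_{s_i}(F)$ lie within distance $6L$ of $s_i$, at cost $\spn_{s_i}(t_{s_i}(F))$. By Theorem~\ref{thm:target}, the witnesses seen by the assumed routes give a cover of cost at most $6L$.

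Costs are monotone, so a greedy step need only consider sets of fresh witnesses. It can therefore be carried out by $k$ calls to Lemma~\ref{lem:peel} with $\varphi=0$. The greedy cover costs at most $6L(1+\ln|\W|)$.

Let $F_i$ be the union of the sets chosen for watchman $i$, and give him the route $\lp_{s_i}(t_{s_i}(F_i))$. These routes see $\W$. By subadditivity and~\eqref{eq:loop}, their total length is at most $24L(1+\ln|\W|)$. By Observation~\ref{obs:hull}(c), each stays within $12L$ of its starting point. Lemma~\ref{lem:witness} turns them into routes that see $P$, of total length at most $48L(1+\ln|\W|)+8L$.
\end{proof}

\subsection{More watchmen, free starting points}\label{sec:free}

When the starting points are free, the length cannot be approximated for a fixed team size. We can instead fix the length and approximate the team size.

\begin{theorem}\label{thm:free}
Let $L>0$ be rational and let $\Delta=2+\mathrm{diam}(P)/L$. Let $k^*$ be the least number of routes of Euclidean length at most $L$ that together see $P$. In time polynomial in the input size and $\Delta$, we can find $O(k^*\log(n\Delta))$ such routes that together see $P$.
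\end{theorem}
\begin{proof}
Overlay a triangulation of $P$ with a grid of side $L$, and let $S$ be the set of the $O(n\Delta^2)$ cell vertices. Each optimal route has $\ell_1$ length at most $2L$ and passes within distance $2L$ of $S$. It therefore extends to a route from a point of $S$ of length at most $6L$.

Apply Lemma~\ref{lem:witness} with $\Lambda=72L$ and $\delta=L/n$. For $s\in S$, allow any $F\subseteq\W$ whose targets lie within $36L$ of $s$, at cost $L+\spn_s(t_s(F))$. By Theorem~\ref{thm:target}, there is a cover of cost at most $37k^*L$.

Run the greedy algorithm, using Lemma~\ref{lem:peel} with $\varphi=L$. It chooses $O(k^*\log(n\Delta))$ sets, of total span $O(k^*L\log(n\Delta))$. Turn each set into a loop, and enlarge the loops by Lemma~\ref{lem:witness}. The resulting routes see $P$ and have total length $O(k^*L\log(n\Delta))$. Finally, cut them into arcs of length at most $L/2$, and let one watchman walk each arc there and back.
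\end{proof}

\section{A lower bound}\label{sec:hard}

The constant in Theorem~\ref{thm:max} cannot be brought close to $1$. Lengths in this section are Euclidean.

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate the min-max problem with given starting points in a simple polygon within a factor $2-\eps$.
\end{theorem}
\begin{proof}
Take a 3-CNF formula. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $a_1\vee a_2\vee a_3$ and the three clauses $\neg a_j\vee\ell_j$, where $a_1,a_2,a_3$ are new variables. This preserves satisfiability. Let $N$ be the resulting number of variables, and fix a rational $0<\eta<\min\{\eps/6,1/100\}$.

\emph{Points and lines.} Give each original variable its own row of the integer grid, and give each triple of new variables one common row. Place the variables at grid points with distinct $x$-coordinates, so that no three are collinear unless they share a row. When the points are inserted one at a time, each must avoid $O(N^2)$ positions. So they fit in $[0,K]^2$ with $K=O(N^2)$.

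The variables of each clause lie on a line, and every other variable is at vertical distance at least $1/K$ from it. Multiply all $y$-coordinates by $K(2K+20)$. Move each clause line so that it passes one unit above its positive variables and one unit below its negative ones. This is possible because the clauses with three variables are entirely positive. The height of a line over $[0,K]$ changes by at most $2K+1$, so the other variables remain at vertical distance at least $19$. Finally, stretch the $x$-axis until all slopes are at most $\eta$ in absolute value.

\emph{The polygon.} Take an axis-parallel rectangle that contains the variable points and all intersections of clause lines, with margin $10$. Make it tall enough that every line crosses its left and right sides. On the right side, attach one triangular spike for each line. The tip of the spike is on the line, and its base straddles the line.

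Make the spikes so thin that they are disjoint, and that the wedge spanned at each tip stays within vertical distance $\eta$ of its line throughout the rectangle. This gives a simple polygon with coordinates of polynomial bit length. Put one starting point at each variable.

\emph{The gap.} Suppose the formula is satisfiable. Each watchman walks one unit up if his variable is true, or one unit down if it is false, and returns. Every clause line is reached, and a point on that line sees the whole spike. The rectangle is convex. So routes of length $2$ see the polygon.

Conversely, suppose that routes shorter than $4-12\eta$ see the polygon. Each stays within distance $2$ of its starting point. A tip is visible only from its wedge, so a watchman can see only the tips of clauses that contain his variable. To see the tip of a clause in which it is positive, he must rise by at least $1-3\eta$. To see one in which it is negative, he must descend by at least $1-3\eta$. He cannot do both. Set a variable to true exactly when its watchman sees a tip of the first kind. Since every tip is seen, every clause is satisfied.

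The ratio between the two cases is $2-6\eta>2-\eps$.
\end{proof}

\section{Conclusion}

For the min-max $k$-watchman route problem with given starting points in a simple polygon, the best ratio achievable in polynomial time is a constant independent of $n$ and $k$. Unless $\mathrm{P}=\mathrm{NP}$, this constant is at least $2$. Our upper bound is below $3\cdot10^5$ for Euclidean lengths, and narrowing this gap is the natural next step.

Two other questions remain open here. We do not know whether the logarithmic factor in Theorem~\ref{thm:sum} is necessary. We also do not know whether the running time in Theorem~\ref{thm:free} can be made polynomial in $\log\Delta$.

\begin{thebibliography}{99}
\small
\bibitem{AP90} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{Proc. FOCS}, 1990.

\bibitem{BHN01} B.~Brod\'en, M.~Hammar, and B.~J. Nilsson. Guarding lines and 2-link polygons is APX-hard. In \emph{Proc. CCCG}, 2001.

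\bibitem{BFNRS26} A.~Br\"otzner, O.~Filtser, B.~J. Nilsson, C.~Rieck, and C.~Schmidt. Segment watchman routes. arXiv:2606.25816, 2026.

\bibitem{CNN93} S.~Carlsson, B.~J. Nilsson, and S.~Ntafos. Optimum guard covers and $m$-watchmen routes for restricted polygons. \emph{Int. J. Comput. Geom. Appl.}, 3(1), 1993.

\bibitem{CD94} V.~Chepoi and F.~Dragan. Computing a median point of a simple rectilinear polygon. \emph{Inform. Process. Lett.}, 49, 1994.

\bibitem{CN91} W.-P. Chin and S.~Ntafos. Shortest watchman routes in simple polygons. \emph{Discrete Comput. Geom.}, 6, 1991.

\bibitem{Chv79} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Math. Oper. Res.}, 4(3), 1979.

\bibitem{Din67} W.~Dinkelbach. On nonlinear fractional programming. \emph{Management Sci.}, 13(7), 1967.

\bibitem{DELM03} M.~Dror, A.~Efrat, A.~Lubiw, and J.~S.~B. Mitchell. Touring a sequence of polygons. In \emph{Proc. STOC}, 2003.

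\bibitem{EW03} S.~Eidenbenz and P.~Widmayer. An approximation algorithm for minimum convex cover with logarithmic performance guarantee. \emph{SIAM J. Comput.}, 32(3), 2003.

\bibitem{FMY26} O.~Filtser, T.~Maimon, and O.~Yomtovyan. Peeling rotten potatoes for a faster approximation of convex cover. arXiv:2604.17983, 2026.

\bibitem{FHK78} G.~N. Frederickson, M.~S. Hecht, and C.~E. Kim. Approximation algorithms for some routing problems. \emph{SIAM J. Comput.}, 7(2), 1978.

\bibitem{GHLST87} L.~Guibas, J.~Hershberger, D.~Leven, M.~Sharir, and R.~E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. \emph{Algorithmica}, 2, 1987.

\bibitem{HIKK01} F.~Hoffmann, C.~Icking, R.~Klein, and K.~Kriegel. The polygon exploration problem. \emph{SIAM J. Comput.}, 31(2), 2001.

\bibitem{HMNP24} K.~C. Huynh, J.~S.~B. Mitchell, L.~Nguyen, and V.~Polishchuk. Optimizing visibility-based search in polygonal domains. In \emph{Proc. SWAT}, 2024.

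\bibitem{LL86} D.~T. Lee and A.~K. Lin. Computational complexity of art gallery problems. \emph{IEEE Trans. Inform. Theory}, 32(2), 1986.

\bibitem{MN24} J.~S.~B. Mitchell and L.~Nguyen. Multirobot watchman routes in a simple polygon. In \emph{Proc. CCCG}, 2024.

\bibitem{NP24} B.~J. Nilsson and E.~Packer. Approximation algorithms for the two-watchman route in a simple polygon. \emph{Algorithmica}, 86, 2024.

\bibitem{Pic76} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Sci.}, 22(11), 1976.

\bibitem{Tou89} G.~T. Toussaint. Computing geodesic properties inside a simple polygon. \emph{Revue d'Intelligence Artificielle}, 3(2), 1989.
\end{thebibliography}

\end{document}
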